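\documentclass[reqno,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\title[A Short Proof of the Sharp Beckner Inequality]{A Short Proof of the Sharp Beckner Inequality for Axially Symmetric Functions on $\mathbb{S}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Li, Wei and Ye: for $\alpha\ge\frac12$, $\alpha\ne1$, the $Q$-curvature type equation
$$\alpha P_4u+6\Big(1-\frac{e^{4u}}{\int_{\mathbb{S}^4}e^{4u}}\Big)=0\quad\mbox{on }\mathbb{S}^4$$
has no nonconstant axially symmetric solution, and the sharp Beckner inequality holds for axially symmetric functions whose center of mass is the origin. The argument takes place on $[-1,1]$. It rests on integration by parts, the Cauchy--Schwarz inequality, and Bessel's inequality for one pair of orthogonal functions. It needs no series expansion, no induction and no pointwise estimate of the solution.
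\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $dw$ be the rotation invariant probability measure on $\mathbb{S}^4\subset\mathbb{R}^5$, and for $u\in H^2(\mathbb{S}^4)$ put
\begin{equation*}
J_\alpha(u)=\frac\alpha2\int_{\mathbb{S}^4}\big(|\Delta u|^2+2|\nabla u|^2\big)dw+6\int_{\mathbb{S}^4}u\,dw-\frac32\ln\int_{\mathbb{S}^4}e^{4u}dw .
\end{equation*}
Beckner's inequality \cite{Beckner} is the statement that $J_1\ge0$ on $H^2(\mathbb{S}^4)$. The coefficient $\alpha$ can be lowered on the set
\begin{equation*}
\mathcal{L}=\Big\{u\in H^2(\mathbb{S}^4):\ \int_{\mathbb{S}^4}x_je^{4u}dw=0,\ j=1,\dots,5\Big\},
\end{equation*}
at the price of an additive constant. Namely, by Chang and Yang \cite{CY95} (see also \cite{WX}), for every $\alpha>\frac12$ there is a finite $C(\alpha)$ such that
\begin{equation}\label{aubin}
J_\alpha(u)\ge -C(\alpha)\quad\text{for all }u\in\mathcal{L}.
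\end{equation}
The question whether this constant can be dropped leads to the equation
\begin{equation}\label{paneitz}
\alpha P_4u+6\Big(1-\frac{e^{4u}}{\int_{\mathbb{S}^4}e^{4u}dw}\Big)=0\quad\text{on }\mathbb{S}^4,
\end{equation}
where $P_4=\Delta^2-2\Delta$ is the Paneitz operator. Wei and Xu \cite{WX} showed that \eqref{paneitz} has only constant solutions when $\alpha$ is slightly less than $1$.

On $\mathbb{S}^2$ the same question goes back to Chang and Yang \cite{CY87}. After the work of Feldman, Froese, Ghoussoub and Gui \cite{FFGG}, it was answered by Gui and Wei \cite{GW} for axially symmetric functions, and by Gui and Moradifam \cite{GM} in general.

This paper concerns functions on $\mathbb{S}^4$ that depend only on $x=x_1$. For them $\frac43J_\alpha$ equals
\begin{align*}
I_\alpha(u)&=\frac\alpha2\int_{-1}^1\big((1-x^2)^3|u''|^2+6(1-x^2)^2|u'|^2\big)\\
&\quad+6\int_{-1}^1(1-x^2)u-2\ln\Big(\frac34\int_{-1}^1(1-x^2)e^{4u}\Big),
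\end{align*}
and the constraint set becomes
\begin{equation*}
\mathcal{L}_r=\Big\{u\in H^2(\mathbb{S}^4):\ u=u(x),\ \int_{-1}^1x(1-x^2)e^{4u}=0\Big\}.
\end{equation*}
We give a new proof of the following result.

\begin{theorem}[Li, Wei and Ye \cite{LWY}]\label{main}
Let $\alpha\ge\frac12$. Every critical point of $I_\alpha$ restricted to $\mathcal{L}_r$ is constant, and
$$\inf_{u\in\mathcal{L}_r}I_\alpha(u)=0 .$$
If also $\alpha\ne1$, then every axially symmetric solution $u\in H^2(\mathbb{S}^4)$ of \eqref{paneitz} is constant.
\end{theorem}

Gui, Hu and Xie \cite{GHX} obtained this for $\alpha\ge0.517$, and showed that $\frac12$ cannot be lowered by finding nonconstant solutions for $\frac15<\alpha<\frac12$. The proof in \cite{LWY} expands $(1-x^2)u'$ in Gegenbauer polynomials and runs an induction over the modes. It depends on pointwise asymptotics of these polynomials and on computer verification in low degrees.

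Much more general results are now known. Gui, Li, Wei and Ye proved the inequality on $\mathbb{S}^N$, $N\ge3$, by classifying the stable critical points, first with axial symmetry \cite{GLWY1} and then without it \cite{GLWY2}. In \cite{GLWY3} they classified all axially symmetric solutions for even $N\ge4$ and for $N=3,5,7$. There a weighted $\ell^2$ bound on Gegenbauer coefficients from \cite{GLWY1} is combined with an estimate of a cubic term. Finally, Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY} classified all solutions for $N\ge3$ by comparing two bounds on the maximum of the normalized density. One comes from a spectral gap. The other comes from the Green representation, an estimate of the covariance matrix, and a recursion for the moments of all orders. Our aim is only a simple proof of Theorem \ref{main}, and we do not treat other dimensions or solutions without symmetry.

The idea is as follows. To a solution we attach a quotient $R$, defined in \eqref{R}, which satisfies $R(f)+R(g)\le\frac43$ whenever $f''$ and $g''$ are orthogonal in $L^2(-1,1)$. A nonconstant solution supplies such a pair, $h$ and $\Phi$, with $R(h)=\alpha$ and, if $\alpha\ge\frac12$, with $R(\Phi)\ge1$. This forces $\alpha\le\frac13$, a contradiction.

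Several ingredients have appeared before. Working with $(1-x^2)u'$ goes back to \cite{FFGG,GW}, and Lemma \ref{pohozaev} is an identity from \cite{GHX}. Inequality \eqref{lower} and the value \eqref{diagonal} correspond to the lower bound in \cite[Theorem 3.1]{GLWY1} and to the diagonal of the kernel $K_N$ of that paper, for $N=4$. The papers \cite{GLWY1,GLWY3} are thus the closest to ours. Bounding eigenvalues by the diagonal of a Green function is the classical idea behind the inequalities of Lyapunov and Bargmann; see \cite{Bargmann}, and \cite{DV} for clamped boundary conditions. The new step is to apply it to the orthogonal pair $h,\Phi$. All of these ingredients are proved below. We quote only Beckner's inequality and standard regularity theory, together with \eqref{aubin}, which serves only to produce a minimizer.

Section 2 reduces the problem to an ordinary differential equation and derives the integral identities we need. Section 3 contains the estimates on $R$, and Section 4 completes the proof.

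\section{Preliminaries and some basic identities}

We write $s=1-x^2$, and $\int$ alone means $\int_{-1}^1dx$. On axially symmetric functions $dw$ reduces to $\frac34s\,dx$. Moreover $s\Delta u=(s^2u')'$ and $(\Delta-2)v=(sv)''$, so that $P_4u=(s^2u')'''$.

We call $f\in C^\infty([-1,1])$ \emph{clamped} if $f(\pm1)=f'(\pm1)=0$. For clamped $f$ and smooth $g$,
\begin{equation}\label{parts}
\int f''g''=\int fg''''.
\end{equation}

In this section and the next, $\alpha>0$ and $u$ is either
\begin{itemize}
\item[(a)] a critical point of $I_\alpha$ restricted to $\mathcal{L}_r$, or
\item[(b)] an axially symmetric $H^2$ solution of \eqref{paneitz}, with $\alpha\ne1$.
\end{itemize}
Define
\begin{equation*}
\rho=\frac{e^{4u}}{\int_{\mathbb{S}^4}e^{4u}dw},\qquad h=\alpha s^2u',\qquad m=\int xs\rho .
\end{equation*}
In both cases there is $\ell\in\mathbb{R}$ such that
\begin{equation}\label{EL}
\alpha P_4u+6=(6+\ell x)\rho
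\end{equation}
weakly on $\mathbb{S}^4$. In case (b), $\ell=0$. In case (a), $m=0$ and $\ell$ is a Lagrange multiplier. The multiplier rule applies because the constraint has nonzero derivative in the direction $x$, and general test functions reduce to symmetric ones by averaging about the axis.

By Beckner's inequality $\rho\in L^p(\mathbb{S}^4)$ for all $p<\infty$, so $u\in C^\infty(\mathbb{S}^4)$ by elliptic regularity. Near each pole $u$ is then a smooth even function of $\sqrt{s}$, hence a smooth function of $s$ \cite{Whitney}. Therefore $u\in C^\infty([-1,1])$ and $h$ is clamped. The definitions of $\rho$ and $h$ give
\begin{equation}\label{rho}
\int s\rho=\frac43,\qquad 4\rho h=\alpha s^2\rho'.
\end{equation}

The first lemma is the usual Kazdan--Warner type reduction (compare \cite{CY95,WX,GHX}). The proof below works for every $\alpha>0$.

\begin{lemma}\label{KW}
We have $\ell=m=0$, and
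\begin{equation}\label{ode}
h'''=6(\rho-1),\qquad \int h=\int\rho h=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rho},
\begin{equation}\label{KW1}
\int\rho h=\frac\alpha4\int s^2\rho'=\alpha m .
\end{equation}
Any clamped $f$ satisfies $\int ff'''=0$ and $\int xsf'''=6\int f$. Hence
\begin{equation}\label{KW2}
\int\rho f=\int f=m\qquad\text{if $f$ is clamped and }f'''=6(\rho-1).
\end{equation}
In case (b) we may take $f=h$. Then $m=\alpha m$, so $m=0$.

In case (a), let $k$ solve $k'''=x\rho$ with $k(\pm1)=k'(-1)=0$. Since $0=m=\int sk'''=2k'(1)$, the function $k$ is clamped. It has no zero in $(-1,1)$, for otherwise Rolle's theorem would give two zeros of $k'''=x\rho$. By \eqref{EL} we may take $f=h-\ell k$ in \eqref{KW2}. Together with \eqref{KW1} this gives $\ell\int\rho k=0$, so $\ell=0$.

In both cases \eqref{ode} now follows from \eqref{EL} and \eqref{KW2}.
\end{proof}

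Differentiating the equation in \eqref{ode} and using \eqref{rho}, we obtain
\begin{equation}\label{eigen}
\alpha s^2h''''=24\rho h .
\end{equation}

\begin{lemma}\label{pohozaev}
We have $\int(h')^2=(20\alpha-4)\int xh$. In particular, if $\alpha\ge\frac12$, then
\begin{equation}\label{half}
\int(h')^2\ge6\int xh .
\end{equation}
\end{lemma}

\begin{proof}
We compute $6\int x\rho h$ in two ways. Both $xs^2$ and $h$ are clamped, so \eqref{eigen} and \eqref{parts} give
\begin{equation*}
6\int x\rho h=\frac\alpha4\int xs^2h''''=\frac\alpha4\int(xs^2)''''h=30\alpha\int xh .
\end{equation*}
On the other hand, by \eqref{ode},
\begin{equation*}
6\int x\rho h=\int xh(h'''+6)=-\int(h+xh')h''+6\int xh=\frac32\int(h')^2+6\int xh .
\end{equation*}
This proves the identity. If $\alpha\ge\frac12$, then $20\alpha-4\ge6$, so $\int xh\ge0$ and \eqref{half} follows.
\end{proof}

\section{Estimates on a Rayleigh quotient}

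For a clamped function $f\not\equiv0$, the ratio $f/s^2$ is bounded, and we set
\begin{equation}\label{R}
R(f)=\frac{24\int\rho s^{-2}f^2}{\int(f'')^2}.
\end{equation}

\begin{lemma}\label{bessel}
If $f,g\not\equiv0$ are clamped and $\int f''g''=0$, then $R(f)+R(g)\le\frac43$.
\end{lemma}

\begin{proof}
Fix $y\in(-1,1)$, and let $p_y$ be the component of $x\mapsto(y-x)_+$ orthogonal to $1$ and $x$ in $L^2(-1,1)$. Since $f$ is clamped, $f''$ is orthogonal to $1$ and $x$, and Taylor's formula gives
$$f(y)=\int(y-x)_+f''=\int p_yf''.$$
The same holds for $g$. With $t=1+y$ we have
$$\int(y-x)_+^2=\frac{t^3}3,\qquad\int(y-x)_+=\frac{t^2}2,\qquad\int x(y-x)_+=\frac{t^3}6-\frac{t^2}2,$$
and therefore
\begin{equation}\label{diagonal}
\int p_y^2=\frac{t^3}3-\frac12\Big(\frac{t^2}2\Big)^2-\frac32\Big(\frac{t^3}6-\frac{t^2}2\Big)^2=\frac{t^3(2-t)^3}{24}=\frac{s(y)^3}{24}.
\end{equation}
Bessel's inequality for the orthogonal pair $f'',g''$ now reads
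\begin{equation*}
\frac{f(y)^2}{\int(f'')^2}+\frac{g(y)^2}{\int(g'')^2}\le\frac{s(y)^3}{24}.
\end{equation*}
Multiply by $24\rho(y)s(y)^{-2}$ and integrate in $y$. The right side becomes $\int s\rho=\frac43$.
\end{proof}

We shall apply this lemma to $h$ and
\begin{equation*}
\Phi(x)=\frac{s^2}4+\int_{-1}^xh(y)\,dy .
\end{equation*}
By \eqref{ode}, $\Phi$ is clamped and $\Phi''''=6\rho$. In particular $\Phi\not\equiv0$.

\begin{lemma}\label{Phi}
If $\alpha\ge\frac12$, then $R(\Phi)\ge1$.
\end{lemma}

\begin{proof}
Put $E=\int(\Phi'')^2$ and $A=\int s^2\rho$. By \eqref{parts},
$$E=6\int\rho\Phi,\qquad \int\frac{(s^2)''}4\,\Phi''=\frac32A .$$
Since $\Phi''=h'+\frac14(s^2)''=h'+3x^2-1$, it follows from \eqref{half} that
\begin{equation}\label{lower}
E-\frac32A=\int h'\Phi''=\int(h')^2-6\int xh\ge0 .
\end{equation}
The Cauchy--Schwarz inequality gives
$$E^2=36\Big(\int\rho\Phi\Big)^2\le36A\int\rho s^{-2}\Phi^2=\frac32AE\,R(\Phi).$$
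Hence $R(\Phi)\ge 2E/(3A)\ge1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\alpha\ge\frac12$, and suppose that $u$ is as in (a) or (b) and is not constant. Then $h\not\equiv0$. By \eqref{parts} and \eqref{eigen},
$$\alpha\int(h'')^2=\alpha\int hh''''=24\int\rho s^{-2}h^2,$$
that is, $R(h)=\alpha$. By \eqref{parts} and \eqref{ode},
$$\int h''\Phi''=\int h\Phi''''=6\int\rho h=0 .$$
Lemmas \ref{bessel} and \ref{Phi} therefore yield
\begin{equation*}
\frac32\le\alpha+1\le R(h)+R(\Phi)\le\frac43,
\end{equation*}
a contradiction. This proves the assertions about critical points and about solutions of \eqref{paneitz}.

The inequality follows by the direct method. Let $\alpha>\frac12$ and fix $\alpha'\in(\frac12,\alpha)$. By \eqref{aubin},
$$J_\alpha(u)\ge-C(\alpha')+\frac{\alpha-\alpha'}2\int_{\mathbb{S}^4}|\Delta u|^2dw\quad\text{for }u\in\mathcal{L}_r\subset\mathcal{L}.$$
Both $J_\alpha$ and $\mathcal{L}_r$ are invariant under adding constants, so there is a minimizing sequence $u_j\in\mathcal{L}_r$ with mean zero, and it is bounded in $H^2(\mathbb{S}^4)$. Along a subsequence, $u_j\to u$ weakly in $H^2$ and almost everywhere. Beckner's inequality applied to $2u_j$ bounds $e^{4u_j}$ in $L^2$, so $e^{4u_j}\to e^{4u}$ in $L^1$. Hence $u\in\mathcal{L}_r$, and $u$ is a minimizer by weak lower semicontinuity.

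By the first part $u$ is constant, so $\inf_{\mathcal{L}_r}I_\alpha=0$. Letting $\alpha\downarrow\frac12$ for each fixed element of $\mathcal{L}_r$ gives $I_{1/2}\ge0$ on $\mathcal{L}_r$, with equality for constants. \qed

\begin{remark}
The sharp value $\frac12$ enters the rigidity argument through \eqref{half} alone. Once $R(\Phi)\ge1$ is known, the contradiction needs only $\alpha>\frac13$.
\end{remark}

\end{document}
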